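\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{\text{ in}}
\newcommand{\tout}{\text{ out}}
\newcommand{\tlow}{\text{ low}}

\title{Hommel's procedure under arbitrary Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hommel's procedure, and therefore Hochberg's step-up procedure,
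controls the familywise error rate exactly for Gaussian test statistics with any
correlation matrix, as soon as the number of true null hypotheses exceeds an
absolute constant. The constant is the same for all levels $\alpha\le 1/4$, all
dimensions and all matrices, singular or not. The result holds for two-sided
tests, where the Simes inequality underlying these procedures is an open
conjecture, and for one-sided tests with negative correlations, where that
inequality is false. It follows that a truncated version of Hommel's procedure
has strong error control under every Gaussian dependence. For two-sided tests,
the unmodified procedure has strong control in every dimension at all levels
below a universal constant. The proof replaces positive dependence by a
comparison with the overlap between Bonferroni rejections.
\end{abstract}

\section{Introduction}

A step-up multiple testing procedure lets the threshold applied to one $p$-value
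grow when the other $p$-values are small. This gains power, but the error rate
then depends on the joint law of the $p$-values. \citet{BR2008} split the analysis
of such procedures into an algorithmic condition and a probabilistic
``dependency control'' condition. For linear thresholds they verify the latter
under independence and under the positive dependence (PRDS) of \citet{BY2001}.
Under unspecified dependence the thresholds have to be lowered.

Gaussian statistics with a general correlation matrix fall between these cases,
and it has long been asked which of the standard procedures remain valid for
them. For the linear step-up procedure of \citet{BH1995} the answer is now known
to be negative \citep{Dob2026,Lei2026}. The two other classical procedures of
this family are those of \citet{Hoc1988} and \citet{Hom1988}, which aim at the
familywise error rate (FWER). Their usual justification is the inequality of
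\citet{Sim1986}. For one-sided tests it fails under negative correlation
\citep{HR1995,SC1996}. For two-sided tests it is an open conjecture
\citep{Zha2026}.

Our main point is that Hommel's procedure does not need the Simes inequality. We
prove the following, with no condition on the correlation matrix:
\begin{itemize}
\item there is an absolute constant $n_*$ such that Hommel's and Hochberg's
procedures have FWER at most $\alpha$, for every $\alpha\le1/4$ and for one-sided
or two-sided tests, whenever at least $n_*$ null hypotheses are true;
\item if Hommel's estimate of the number of true nulls is raised to $n_*$ when it
is smaller, the FWER is at most $\alpha$ for every configuration of hypotheses;
\item for two-sided tests, the unmodified procedures control the FWER for every
configuration and every dimension, at all levels below an absolute constant.
\end{itemize}
These are finite-sample inequalities with no remainder term. The value $\alpha$ is
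attained, and for one-sided tests some lower bound on the number of true nulls is
necessary.

The results have limits. They do not settle the two-sided Simes conjecture. We do
not compute $n_*$, and the value produced by the proof would be very large. In
particular, the case of a moderate number of two-sided tests at level $0.05$
remains open.

Section~\ref{sec:main} states the results and reduces them to a bound on two
simple events. Section~\ref{sec:study} studies these events under Gaussian
dependence, and Section~\ref{sec:proof} proves the main theorem. Earlier work is
discussed in Section~\ref{sec:discuss}. Three technical proofs are given in the
appendix.

\section{Error control for Hommel's procedure}\label{sec:main}

\subsection{Preliminaries and notations}

Let $\cH$ be a finite set of null hypotheses with $p$-values $(p_i)_{i\in\cH}$.
The true ones are labelled $1,\dots,n$, and their test statistics
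$X=(X_1,\dots,X_n)$ are jointly Gaussian with unit variances. The correlation
matrix $\Sigma=(\rho_{ij})$ is arbitrary and may be singular. Write $\phi$,
$\Phi$ and $\Pb=1-\Phi$ for the standard normal density, distribution function
and tail. We consider two settings:
\[
\text{\emph{one-sided:} } \E X_i\le0,\ p_i=\Pb(X_i);\qquad
\text{\emph{two-sided:} } \E X_i=0,\ p_i=2\Pb(|X_i|).
\]
Nothing is assumed about the $p$-values of the false null hypotheses. The FWER of
a procedure is the probability that it rejects a true null. It is an upper bound
on the false discovery rate.

The Simes test rejects a nonempty set $J\subset\cH$ if, for some $k$, the $k$-th
smallest $p$-value in $J$ is at most $k\alpha/|J|$. \emph{Hommel's procedure}
rejects $i$ if the Simes test rejects every $J$ containing $i$. Equivalently
\citep{Hom1988}, its rejection set is
\[
R=\{i\in\cH: p_i\le\alpha/\hat h\},
\]
where $\hat h$ is the largest size of a set that the Simes test does not reject
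(if there is none, $\hat h=0$ and $R=\cH$). The set $R$ contains all the
rejections of Hochberg's step-up procedure \citep{Hom1989}, so every bound below
applies to that procedure too.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_*$ with the following property. In the one-sided
and in the two-sided setting, for every $n\ge n_*$, every correlation matrix
$\Sigma$ and every $\alpha\in(0,1/4]$, Hommel's procedure satisfies
$\FWER(R)\le\alpha$.
\end{theorem}

The number $n$ is unknown in practice. The two corollaries below do not involve
it.

\begin{corollary}\label{cor:trunc}
In both settings, for every $n$, every $\Sigma$ and every $\alpha\le1/4$, the
procedure $R'=\{i:p_i\le\alpha/\max(\hat h,n_*)\}$ satisfies
$\FWER(R')\le\alpha$.
\end{corollary}

\begin{proof}
If $n<n_*$, use the union bound. If $n\ge n_*$, use $R'\subset R$ and
Theorem~\ref{thm:main}.
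\end{proof}

\begin{corollary}\label{cor:small}
There is an absolute constant $\alpha_*>0$ such that, in the two-sided setting,
$\FWER(R)\le\alpha$ for every $n$, every $\Sigma$ and every $\alpha\le\alpha_*$.
\end{corollary}

\begin{proof}
By \citet[Theorem~2.1]{Zha2026}, for each $n\ge2$ there is $a_n>0$ such that the
Simes test of $n$ true two-sided Gaussian nulls has size at most $\alpha$ for all
$\Sigma$ and all $\alpha\le a_n$. The case $n=1$ is trivial. A false rejection by
$R$ requires the Simes test to reject $\{1,\dots,n\}$. So we may take
$\alpha_*=\min(1/4,a_2,\dots,a_{n_*})$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
If all hypotheses are true and all statistics are centered and equal, then
$\FWER(R)=\alpha$. Next, in the one-sided setting, take two centered statistics
with correlation in $(-1,0)$, repeated $n_1$ and $n_2=n-n_1$ times. Let $p,p'$ be
their $p$-values and $G(u)=\P(p\le u,\ p'\le\alpha)$. The Simes test has size
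\[
\alpha+G(\alpha)-G(\alpha n_1/n)-G(\alpha n_2/n)>\alpha,
\]
because $G$ is strictly convex and $G(0)=0$. So the one-sided Simes inequality
fails for every $n\ge2$, and Theorem~\ref{thm:main} cannot be derived from it. For
$|\cH|=n=2$, Hommel's procedure makes a rejection whenever the Simes test does.
Hence the theorem is false without a condition on $n$.
\end{remark}

\subsection{Reduction to two events}

From now on only the true nulls are considered. Put $q_i=p_i/\alpha$ and
$N(t)=\#\{i\le n:q_i\le t\}$. For $s\in\{1,\dots,n\}$ define
\[
A_s=\{N(k/s)\ge n-s+k\text{ for some }k\in\{2,\dots,s\}\},\qquad
B_s=\{\min_i q_i\le1/s\}.
\]

\begin{lemma}\label{lem:red}
If $R$ contains a true null, then the event $E=\bigcap_{s=1}^n(A_s\cup B_s)$
occurs.
\end{lemma}

\begin{proof}
Let $i\le n$ be rejected, and suppose that $B_s$ fails. Let $J$ consist of $i$ and
of the $s-1$ other true nulls with the largest $p$-values. The Simes test rejects
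$J$, so for some $k$ at least $k$ members of $J$ have $q_j\le k/s$. Since $B_s$
fails, $k\ge2$. One of these members is thus different from $i$, and so the $n-s$
true nulls outside $J$ also have $q_j\le k/s$. Hence $A_s$ holds.
\end{proof}

Lowering $p$-values preserves $E$, so we may assume that $X$ is centered. It
remains to prove $\P(E)\le\alpha$.

We say that $i$ is \emph{in} if $q_i\le1$, \emph{out} if $q_i>1$, and \emph{low}
if $q_i\le1/n$. Let $V=N(1)/n$ be the fraction of indices that are in, and
$K=N(1/n)$ the number that are low. Note that
\begin{equation}\label{eq:AV}
A_s\subset\{V\ge1-(s-2)/n\}.
\end{equation}
Two quantities will describe the dependence:
\begin{equation}\label{eq:Omd}
\Omega=\E(K-1)_+=\alpha-\P(B_n),\qquad
d=\frac1{n^2}\sum_{i,j}\P(j\tout\mid i\tin)=1-\frac{\E V^2}{\alpha}.
\end{equation}
The \emph{overlap} $\Omega$ is the part of the level that Bonferroni's test leaves
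unused. The \emph{discrepancy} $d$ vanishes exactly when all $p$-values coincide.

\section{Study of the two events}\label{sec:study}

Below, $c$ and $C$ are positive absolute constants that may change from line to
line, and ``$n$ large'' means that $n$ exceeds an absolute constant.

\subsection{Thresholds and pairs}

Put $\kappa=1$ and $\varrho_{ij}=\rho_{ij}$ in the one-sided setting, and
$\kappa=2$ and $\varrho_{ij}=|\rho_{ij}|$ in the two-sided setting. Let
$\theta_{ij}=\arccos\varrho_{ij}$ and $\sigma_{ij}=\sin\theta_{ij}$. For
$t\in(0,2]$ define $z_t\ge0$ by $\kappa\Pb(z_t)=\alpha t$, and put $z=z_1$. Then
$z\ge2/3$, and $z\ge1.15$ in the two-sided setting. In that setting we freely
change signs of coordinates, and by symmetry we condition on $X_i=x\ge0$ rather
than on $|X_i|=x$.

The hazard rate $H=\phi/\Pb$ is increasing, with $H(x)\ge x$ everywhere and
$1/2\le H(x)\le x+\min(1,1/x)$ for $x\ge0$. Since
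$\log(t'/t)=\int_{z_{t'}}^{z_t}H$, we have, uniformly in $\alpha\le1/4$,
\begin{equation}\label{eq:z}
\begin{gathered}
ce^{-z^2}\le\alpha\le e^{-z^2/2},\qquad
z(z_t-z)\le\log(1/t)\ \ (t\le1),\qquad \lim_{t\to0}z(z_t-z)=\infty,\\
c(t'-t)\le z(z_t-z_{t'})\le C(t'-t)\qquad(1/2\le t<t'\le2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:pair}
Fix $i,j$ and write $\varrho,\theta,\sigma$ for
$\varrho_{ij},\theta_{ij},\sigma_{ij}$.

\smallskip\noindent(i) $\P(j\tout\mid i\tin)\ge c\min(1,z\theta)$.

\smallskip\noindent(ii) If $\varrho<0$, then $\P(j\tin\mid q_i\le v)\le\alpha$ for
$v\le1$. If $\varrho\ge0$, put $y=y(\varrho)=z\sqrt{(1-\varrho)/(1+\varrho)}$. Then
$\P(j\tin\mid i\tin)$ is at least $\Pb(y)$, and is at most $8\Pb(y)$ when $y\ge2$.
Moreover, for $\varrho<1$,
\[
\P(j\tin\mid i\tlow)\ge\Pb\big(y-\varrho(z_{1/n}-z)/\sigma\big).
\]

\noindent(iii) For $L>0$ and $t\in(0,1]$ there is a function $\delta_{L,t}$,
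depending only on $(L,t)$ and tending to $0$ at $0$, such that for all small $v$,
\[
\P(q_j>t\mid q_i\le v)\le\delta_{L,t}(v)\,z\sigma
\qquad\text{whenever }\varrho\ge1/2\text{ and }z\sigma\le L.
\]

\noindent(iv) If $\varrho\ge0$ and $1/2\le t<t'\le2$, then
$\P(q_j>t'\mid q_i\le t)\le C(z\sigma)^2/(t'-t)^2$.
\end{lemma}

The proof is in Appendix~\ref{app:pair}.

\subsection{The Bonferroni overlap}

The overlap is never very small, and it dominates the effect of negative
correlations.

\begin{lemma}\label{lem:over}
Let $n$ be large.

\smallskip\noindent(i) For every $a\in(0,1/2]$,
$\ \P(\min_ip_i\le a/n)\le a-\frac{a^2}{12}(a/n)^{C/n}$. In particular
$\Omega\ge c\alpha^3$. In the two-sided setting $\Omega\ge\alpha^2/12$.

\smallskip\noindent(ii) In the one-sided setting,
\[
\frac\alpha n\sum_{(i,j):\rho_{ij}<0}\P(q_i\le3/n\mid X_j=z)\le C\Omega.
\]
\end{lemma}

The proof is in Appendix~\ref{app:over}. The next lemma plays the role of a
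dependency control condition. It bounds the joint occurrence of two small
$p$-values by a multiple of $\Omega$, whatever the correlations.

\begin{lemma}\label{lem:trans}
Let $n$ be large and $D_j=\{q_i\le3/n\text{ for some }i\ne j\}$. Let
$f:[0,\infty)\to[0,1]$ be measurable, vanish outside $[0,1]$, and have integral
$\mu\ge1/n$. Then
\begin{equation}\label{eq:trans}
\sum_j\E[f(q_j)\mathbf1_{D_j}]\le Cn\mu\,\Omega.
\end{equation}
In particular,
\begin{equation}\label{eq:inlow}
\frac\alpha{n^2}\sum_{i\ne j}\P(j\tin\mid i\tlow)\le C\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\{1/n,3/n\}$ let $D_j^v=\{q_i\le v\text{ for some }i\ne j\}$. Fix $j$. In
the two-sided setting, choose signs so that all $\rho_{ij}\ge0$. For $u\in(0,1]$
put
\[
g_j(u)=\P(X_i\ge z_v\text{ for some }i\ne j\text{ with }\rho_{ij}\ge0\mid X_j=z_u).
\]
The residuals $X_i-\rho_{ij}X_j$ are independent of $X_j$, so $g_j$ is
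nonincreasing. Also
\[
g_j(u)\le\P(D_j^v\mid q_j=u)\le g_j(u)+\Lambda_j .
\]
Here $\Lambda_j=\sum_{i:\rho_{ij}<0}\P(q_i\le3/n\mid X_j=z)$ in the one-sided
setting. In the two-sided setting we can take $\Lambda_j=3\alpha$, because each
event $\{X_i\le-z_v\}$ has conditional probability at most $\alpha v/2$. In both
settings Lemma~\ref{lem:over} gives $(\alpha/n)\sum_j\Lambda_j\le C\Omega$.

By monotonicity, $\int fg_j\le\int_0^\mu g_j\le n\mu\int_0^{1/n}g_j$. Since $q_j$
has density $\alpha$, it follows that
\begin{equation}\label{eq:trans0}
\sum_j\E[f(q_j)\mathbf1_{D_j^v}]\le n\mu\Big(\sum_j\P(j\tlow,\,D_j^v)+C\Omega\Big).
\end{equation}
For $v=1/n$ the sum on the right is $\E[K\ind{K\ge2}]\le2\Omega$. For $v=3/n$ it is
at most
\[
\E[K\ind{K\ge2}]+\sum_j\P(q_j\le3/n,\,D_j^{1/n})\le C\Omega,
\]
by \eqref{eq:trans0} with $v=1/n$ and $f=\mathbf1_{[0,3/n]}$. This proves
\eqref{eq:trans}.

The left side of \eqref{eq:inlow} is the mean of
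$n^{-1}\sum_{i\ne j}\ind{i\tlow,\ j\tin}$. This variable is at most
$K\ind{K\ge2}+n^{-1}\sum_j\ind{j\tin}\mathbf1_{D_j}$, so \eqref{eq:trans} with
$f=\mathbf1_{[0,1]}$ gives \eqref{eq:inlow}.
\end{proof}

Unless a fixed fraction of the indices are in, what Hommel's procedure adds to
Bonferroni's costs at most half of the overlap.

\begin{proposition}\label{prop:window}
There is an absolute constant $\xi_0\in(0,1/4)$ such that, for $n$ large,
\[
\P(E)\le\alpha-\Omega/2+\P(V\ge\xi_0).
\]
\end{proposition}

\begin{proof}
Let $\xi\in(0,1/4)$ and $s_1=\lceil(1-\xi)n\rceil$. By \eqref{eq:AV},
$A_{s_1}\subset\{V\ge\xi\}$. It suffices to show that $E'=E\setminus(B_n\cup
A_{s_1})$ has probability at most $\Omega/2$ for a suitable $\xi$. Define
\[
f(t)=\min(1,\xi/t)\ind{t\le1},\qquad F_i=\frac1n\sum_{j\ne i}f(q_j),\qquad
\Gamma_i=\min(\xi,4F_i).
\]

On $E'$, let $s$ be the largest integer in $[s_1,n]$ for which $A_s$ fails. Then
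$B_s$ holds, so $s<n$, and $A_{s+1}$ holds. Let $i$ minimize $q_i$, and put
$\ell=n-s\in[1,\xi n]$. For some $k\ge2$ and $t=k/(s+1)\le1$, the number of
indices $j\ne i$ with $q_j\le t$ is at least
\[
\ell+k-2\ge\max(\ell,k/2)\ge\max(\ell,tn/4).
\]
So $F_i\ge\ell/n$ if $t\le\xi$, and $F_i\ge\xi/4$ otherwise. In both cases
$\ell/n\le\Gamma_i$. Since $1/n<q_i\le1/s$ and $s\ge n/2$, we obtain
\begin{equation}\label{eq:win}
0<q_i-1/n\le2\Gamma_i/n,\qquad q_i\le2/n.
\end{equation}

To bound the probability of \eqref{eq:win} for a fixed $i$, condition on the
residuals $X_j-\rho_{ij}X_i$ and view $\Gamma_i$ as a function of $u=q_i$. Each
$f(q_j)$ is a nondecreasing function of $X_j$ or $|X_j|$, and these are convex in
$X_i$. Therefore
\[
\Gamma_i(u)\le\Gamma_i(u')+\Gamma_i(u'')\qquad
\text{for }u'<1/n\le u\le2/n<u''<3/n.
\]
Thus the set of $u$ satisfying \eqref{eq:win} has length at most
$(2/n)(\Gamma_i(u')+\Gamma_i(u''))$. Averaging over $u'$ and $u''$ bounds this
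length by $2\int_0^{3/n}\Gamma_i$. With $K'=N(3/n)$, we get
\[
\P(E')\le2\sum_i\E[\Gamma_i\ind{q_i\le3/n}]
\le2\xi\,\E[K'\ind{K'\ge2}]+\frac8n\sum_j\E[f(q_j)\mathbf1_{D_j}].
\]
Apply \eqref{eq:trans} to $\mathbf1_{[0,3/n]}$ and to $f$. For $n\ge1/\xi$ this
gives $\P(E')\le C\xi\log(e/\xi)\,\Omega$, which is at most $\Omega/2$ when $\xi$
is a small enough constant.
\end{proof}

\subsection{Nearly identical statistics}

When all statistics coincide, the whole overlap is used and $\P(E)=\alpha$. A
neighborhood of this case therefore needs a first-order analysis.

\begin{proposition}\label{prop:near}
There is an absolute constant $d_0>0$ such that $\P(E)\le\alpha$ whenever $n$ is
large and $d\le d_0$.
\end{proposition}

The proof is in Appendix~\ref{app:near}. It shows that the mutual disagreement of
the statistics removes from $\P(A_s)$ more than the outlying statistics can add
through $B_s$.

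\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that the theorem is false. Then, in one of the two settings, there is a
sequence of triples $(n,\alpha,\Sigma)$ with $n\to\infty$ and $\P(E)>\alpha$. All
limits below are taken along this sequence. By Proposition~\ref{prop:near}, and
after passing to a subsequence, we may assume that
\[
d>d_0,\qquad d\to d_\infty\in[d_0,1],\qquad\alpha\to\alpha_\infty\in[0,1/4].
\]
Fix $\eta\in(0,1/8)$ with $(1-d_0)/(1-2\eta)^2\le1-8\eta$, and let
$s=\lceil\eta n\rceil$. By \eqref{eq:AV}, \eqref{eq:Omd} and Markov's inequality,
\begin{equation}\label{eq:As}
\P(A_s)\le\P(V\ge1-2\eta)\le\alpha(1-8\eta).
\end{equation}
In each of three cases we show that $\P(E)\le\alpha$ eventually.

\subsection{The level stays positive}

Assume $\alpha_\infty>0$. Put $\eps=\eta^2\alpha_\infty/200$ and
$\delta=\eps^3\alpha_\infty^2/200$. Remove indices as follows: as long as some
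remaining index $j$ has at least $\delta n$ remaining indices $i$ with
$|\rho_{ij}|\ge\delta$, remove those indices and call $j$ their center. There are
at most $1/\delta$ centers. Let $W$ be the set that remains, and $\pi=|W|/n$. Then
$\sum_{i,j\in W}|\rho_{ij}|\le2\delta n^2$.

The removed indices are negligible. Indeed, let $s'\le n$ with $s'/n$ bounded away
from $0$, and let $w>0$. If $i$ has center $j$, then
$\P(|X_j|\le w\mid q_i\le1/s')\to0$ uniformly, because $|\rho_{ij}|\ge\delta$ and
$z_{1/s'}\to\infty$. Hence $\P(\min_{i\notin W}q_i\le1/s')\le2\Pb(w)/\delta+o(1)$.
As $w$ is arbitrary,
\begin{equation}\label{eq:strong}
\P\big(\min_{i\notin W}q_i\le1/s'\big)=o(1).
\end{equation}
If $\pi\le\eta^2$, then \eqref{eq:As} and \eqref{eq:strong} give
\[
\P(E)\le\P(A_s)+\alpha|W|/s+o(1)\le\alpha(1-7\eta)+o(1).
\]

Suppose now that $\pi>\eta^2$, and let $N_W(t)=\#\{i\in W:q_i\le t\}$. By the
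inequality of \citet{Geb1941}, a function of $X_i$ and a function of $X_j$ have
correlation at most $|\rho_{ij}|$. So $\operatorname{Var}N_W(t)\le\delta n^2/2$.
Apply Chebyshev's inequality, with deviation $\eps n/2$, on a grid of mesh $\eps$.
Outside an event of probability $4\delta/\eps^3=\alpha_\infty^2/50$, we then have
$N_W(t)\le n(\pi\alpha t+\eps)$ for all $t\le1$, and hence
\[
n-N(t)\ge n(\pi-\pi\alpha t-\eps)>n(\pi-2\eps)(1-t)\qquad(0\le t\le1).
\]
This excludes $A_{s'}$ for $s'=\lfloor(\pi-2\eps)n\rfloor$. Now apply
Lemma~\ref{lem:over}(i) to the coordinates in $W$, with $a=\alpha|W|/s'$. This
number satisfies $\alpha\le a\le\alpha+\alpha_\infty^2/50+o(1)$. Together with
\eqref{eq:strong}, we find
\[
\P(E)\le\frac{\alpha_\infty^2}{50}+\P(B_{s'})
\le\alpha+\frac{\alpha_\infty^2}{25}-\frac{\alpha_\infty^2}{12}+o(1).
\]
In both situations $\P(E)<\alpha$ eventually.

\subsection{Vanishing level and strong clustering}

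Assume $\alpha\to0$, so that $z\to\infty$, and $d_\infty<1$. We first record a
consequence of Lemma~\ref{lem:pair}. Fix $b>0$. By part (ii), the pairs with
$\P(j\tin\mid i\tin)\ge b$ eventually have $\varrho_{ij}\ge0$ and
$y(\varrho_{ij})$ bounded. So they have $\varrho_{ij}\ge1/2$ and $z\sigma_{ij}$
bounded. By part (iii), uniformly over these pairs,
\begin{equation}\label{eq:amp}
\P(j\tin\mid q_i\le v)\to1\qquad\text{if }v\to0.
\end{equation}
For $b=(1-d_\infty)/3$, such pairs form a fraction at least $b$ of all pairs. Thus
\eqref{eq:inlow} gives $\Omega\ge c_1\alpha$ eventually, for some fixed
$c_1\in(0,1)$.

Put $\eps=c_1/10$, $\xi=\eps/4$ and $s_1=\lceil(1-\xi)n\rceil$. Since
$A_{s_1}\subset\{V\ge\xi\}$,
\begin{equation}\label{eq:three}
E\subset A_s\cup(B_s\cap\{V\ge\xi\})\cup(B_{s_1}\cap\{V<\xi\}).
\end{equation}
The middle event has probability $o(\alpha)$. To see this, fix $t\in(0,1)$ and
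$L>0$. By Markov's inequality and the union bound,
\[
\P(B_s,\,V\ge\xi)\le\frac1\xi\max_j\P(B_s,\,j\tin)
\le\frac\alpha\xi\Big(t+\frac1\eta\max_{i,j}\P(t<q_j\le1\mid q_i\le1/s)\Big).
\]
If $z\sigma_{ij}\ge L$, the conditional density of $X_j$ is at most $z/L$, so the
last probability is at most $2\log(1/t)/L$ by \eqref{eq:z}. If $z\sigma_{ij}<L$,
then eventually $|\varrho_{ij}|\ge1/2$, and the probability is $o(1)$ by
Lemma~\ref{lem:pair}(ii) or (iii). Let $L\to\infty$ and then $t\to0$.

Call $i$ \emph{isolated} if $n^{-1}\sum_j\P(j\tin\mid i\tin)<\eps$, and let $\pi$
now denote the fraction of isolated indices.

Suppose $\pi\ge4\eta$. On $A_s$ at most $2\eta n$ indices are out, so $V\ge1/2$ and
at least $\pi n/2$ isolated indices are in. Hence
\[
\P(A_s)\le\frac4{\pi n}\sum_{i\text{ isolated}}\E[V\ind{i\tin}]\le4\eps\alpha.
\]
Also $\P(B_{s_1})\le\P(B_n)+2\xi\alpha\le\alpha(1-c_1+2\xi)$. By \eqref{eq:three},
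$\P(E)\le\alpha(1-c_1/2+o(1))$.

Suppose $\pi<4\eta$. If $i$ is not isolated, at least $\eps n/2$ indices $j$
satisfy $\P(j\tin\mid i\tin)\ge\eps/2$. By \eqref{eq:amp} and Markov's inequality,
$\P(V<\xi\mid q_i\le1/s_1)=o(1)$ uniformly over such $i$. Therefore
\[
\P(B_{s_1},\,V<\xi)\le\frac\alpha{s_1}(\pi n+o(n))\le\alpha(5\eta+o(1)).
\]
By \eqref{eq:As} and \eqref{eq:three}, $\P(E)\le\alpha(1-3\eta+o(1))$.

\subsection{Vanishing level and weak clustering}

Assume $\alpha\to0$ and $d\to1$. By Proposition~\ref{prop:window}, it is enough to
show that $\P(V\ge\xi_0)\le\Omega/2$ eventually. Put $\lambda=(\xi_0/4)^2$.

Suppose first that $n^{-2}\sum_{i,j}\rho_{ij}^2<\lambda$. The largest eigenvalue of
$\Sigma$ is then at most $n\xi_0/4$. Now $V\ge\xi_0$ implies
$\|X\|/\sqrt n\ge z\sqrt{\xi_0}$, while $\E\|X\|/\sqrt n\le1$. Gaussian
concentration gives
\[
\P(V\ge\xi_0)\le\exp\big(-2(z\sqrt{\xi_0}-1)^2/\xi_0\big)=\alpha^{4+o(1)},
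\]
which is $o(\Omega)$ by Lemma~\ref{lem:over}(i).

Suppose next that $n^{-2}\sum_{i,j}\rho_{ij}^2\ge\lambda$. Since
$\sum_{i,j}\rho_{ij}\ge0$, the average of $(\varrho_{ij})_+$ is at least
$\lambda/2$ in both settings. So at least $\lambda n^2/8$ pairs $i\ne j$ have
$\varrho_{ij}\ge\lambda/4$. By \eqref{eq:inlow} and Lemma~\ref{lem:pair}(ii),
\begin{equation}\label{eq:Omlow}
\Omega\ge c\lambda\alpha\,\Pb(y(\lambda/4)).
\end{equation}
Fix $M\ge2$ and divide the pairs into three classes, using
Lemma~\ref{lem:pair}(ii) in each.
\begin{itemize}
\item \emph{Weak pairs:} $\varrho_{ij}<\lambda/8$. They satisfy
$\P(j\tin\mid i\tin)\le8\Pb(y(\lambda/8))$, which is $o(\Omega/\alpha)$ by
\eqref{eq:Omlow}.
\item \emph{Near pairs:} $\varrho_{ij}\ge\lambda/8$ and $y(\varrho_{ij})<M$. They
satisfy $\P(j\tin\mid i\tin)\ge\Pb(M)$, so they form a fraction at most
$(1-d)/\Pb(M)=o(1)$ of all pairs. This class contains the diagonal.
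\item \emph{Medium pairs:} $\varrho=\varrho_{ij}\ge\lambda/8$ and
$y=y(\varrho)\ge M$. Put $\Delta=\varrho M/(z\sigma_{ij})$. Since
$z\sigma_{ij}=(1+\varrho)y$, we have $\Delta\le1$ and $\Delta y\ge\lambda M/16$.
Eventually $z(z_{1/n}-z)\ge M$, and then
\[
\P(j\tin\mid i\tlow)\ge\Pb(y-\Delta)\ge e^{\Delta(y-\Delta)}\Pb(y)
\ge\tfrac18e^{\lambda M/16-1}\,\P(j\tin\mid i\tin).
\]
\end{itemize}
On $\{V\ge\xi_0\}$, at least $\xi_0^2n^2/2$ weak or medium pairs have both members
in. By Markov's inequality and \eqref{eq:inlow},
\[
\P(V\ge\xi_0)\le C\xi_0^{-2}e^{-\lambda M/16}\,\Omega+o(\Omega).
\]
For $M$ large this is eventually at most $\Omega/2$. All three cases contradict
$\P(E)>\alpha$, and the theorem is proved.\qed

\section{Discussion and conclusion}\label{sec:discuss}

\subsection{Connection with other works}

The classical guarantees for the procedures of Hochberg and Hommel go through the
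Simes inequality, which holds under positive dependence \citep{Sar1998,BY2001}.
\citet{GT2018} observed that Hochberg's procedure has some slack, and proved
validity of a slightly modified version for certain negatively dependent laws.
\citet{CRW2022} bound the size of the Simes test under negative dependence, and
\citet{LW2026} sharpen this for nonpositive Gaussian correlations. These two
bounds exceed $\alpha$. \citet{Dey2022} studies the limiting FWER of stepwise
procedures for correlated normal statistics, and raises the question of the
behavior of Hochberg's and Hommel's procedures under general normal dependence.

The closest work is that of \citet{Zha2026} on two-sided tests. He proves the
Simes inequality for every $\Sigma$ at levels below a cutoff that depends on $n$,
and for $n=3$ at level $0.05$. For large $n$ he proves it when the correlation
graph is sparse or consists of small independent blocks. Those results concern
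the Simes test itself, so within their range they are stronger than ours.
Theorem~\ref{thm:main} places no restriction on $\Sigma$, is uniform in the level
and the dimension, and includes one-sided tests. Corollary~\ref{cor:small} removes
the dependence of the cutoff on $n$ for Hommel's procedure. That paper also treats
near-duplicate statistics separately on the scale $1/z$, as we do in
Proposition~\ref{prop:near}, although the arguments differ.

Conditioning on one statistic and using monotonicity in it, as in
Lemma~\ref{lem:trans}, is the standard device under positive dependence
\citep{BY2001,BR2008}. What we add is that the terms which break monotonicity can
be charged to the overlap $\Omega$. The lower bound on $\Omega$ rests on the
inequalities of \citet{Sid1967} and \citet{Mul2026}.

Finally, Hommel's procedure is a Bonferroni procedure with an estimated number of
true nulls. For adaptive procedures under dependence, \citet[Section~4.3]{BR2008}
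divide the level between an estimation stage and a testing stage.
Corollary~\ref{cor:trunc} gives an adaptive procedure for arbitrary Gaussian
dependence in which both stages use the full level.

\subsection{Conclusion}

The Simes test has size exactly $\alpha$ for any family of independent groups of
identical $p$-values. Hommel's procedure spends much less in most of these
configurations. With many true nulls, this reserve is enough to absorb every
Gaussian correlation structure, including those for which the Simes test is
invalid.

Natural next steps are to find the best value of $n_*$ for one-sided tests, to
remove the condition on $n$ for two-sided tests at conventional levels, and to
treat Student statistics with a common variance estimate. The two-sided Simes
conjecture will need a different argument, since it leaves no reserve at
independence.

\appendix

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}

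Write $X_j=\varrho X_i+r$, with $r\sim N(0,\sigma^2)$ independent of $X_i$.

\emph{Part (i).} Integrating the identity of \citet{Pla1954} for the derivative of
a bivariate normal probability in the correlation gives
\[
\P(i\tin,\ j\tout)=\frac\kappa{2\pi}\int_0^\theta
\Big(e^{-z^2/(1+\cos w)}-(\kappa-1)\,e^{-z^2/(1-\cos w)}\Big)dw .
\]
The integrand is nonnegative, since $\theta\le\pi/2$ when $\kappa=2$. It is at
least $ce^{-z^2/2}\ge cz\alpha$ for $w\le1/(4z)$. The claim follows.

\emph{Part (ii).} The bound for $\varrho<0$ and the two lower bounds follow from
$\P(X_j\ge z\mid X_i=x)=\Pb((z-\varrho x)/\sigma)$. For the upper bound, let
$x\ge z$ and $y\ge2$, so that $H(y)\le3y/2$. Then
\[
\P(j\tin\mid X_i=x)\le2\Pb\big(y-\varrho(x-z)/\sigma\big)
\le2\Pb(y)e^{H(y)\varrho(x-z)/\sigma}\le2\Pb(y)e^{3z(x-z)/4}.
\]
Given $X_i\ge z$, the variable $z(X_i-z)$ is stochastically smaller than a
standard exponential. So the last exponential factor has mean at most $4$.

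\emph{Part (iii).} For $x\ge z_v\ge z_t$, using $1-\varrho\le\sigma^2$,
\[
\varrho x-z_t\ge(z_v-z_t)/2-\sigma^2z_t\ge M/z,\qquad
M=z(z_v-z_t)/2-L^2z_t/z .
\]
By \eqref{eq:z}, $M\to\infty$ as $v\to0$, uniformly in $\alpha$. The probability in
question is at most $\P(r<-M/z)\le z\sigma/M$.

\emph{Part (iv).} If $X_i\ge z_t$ and $q_j>t'$, then by \eqref{eq:z},
\[
zr<z(z_{t'}-z_t)+\sigma^2zz_t\le-c(t'-t)+C(z\sigma)^2 .
\]
If $C(z\sigma)^2\le c(t'-t)/2$, apply Chebyshev's inequality. Otherwise the claimed
bound is trivial once its constant is large enough.\qed

\section{Proof of Lemma~\ref{lem:over}}\label{app:over}

\emph{Part (i).} In the two-sided setting, the inequality of \citet{Sid1967} gives
\[
\P(\min_ip_i\le a/n)\le1-(1-a/n)^n\le a-a^2/12 .
\]
Consider the one-sided setting. Let $\Pb(w)=a/n$, so that
$1\le w^2\le2\log(n/a)$. Write
\[
K_a=\#\{i:X_i\ge w\},\qquad\Omega_a=\E(K_a-1)_+=a-\P(K_a\ge1).
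\]
We claim that
\begin{equation}\label{eq:neg}
\sum_{(i,j):\rho_{ij}<0}\P(X_i\ge w,\ X_j\ge w)\le3\Omega_a .
\end{equation}
Let $Z_j=\#\{i:\rho_{ij}<0,\ X_i\ge w\}$. The function
$x\mapsto\E[(Z_j-1)_+\mid X_j=x]$ is nonincreasing, so
$\E[(Z_j-1)_+\mid X_j\ge w]\le\E(Z_j-1)_+\le\Omega_a$. Since
$Z_j=\ind{Z_j\ge1}+(Z_j-1)_+$, the left side of \eqref{eq:neg} is at most
$\E[K_a\ind{K_a\ge2}]+a\Omega_a\le3\Omega_a$.

Given $X_j\ge w$, we have $X_j\le w+1/w$ with probability at least $1/2$. Hence for
$\rho=\rho_{ij}\in[-1/2,0]$,
\begin{equation}\label{eq:lowlow}
\P(X_i\ge w\mid X_j\ge w)\ge\frac12\Pb\Big(\frac{w+|\rho|(w+1/w)}{\sigma_{ij}}\Big)
\ge\frac a{2n}e^{-C|\rho|w^2}.
\end{equation}
We now use the theorem of \citet[Theorem~1.1]{Mul2026}: the maximum of $n$
centered jointly Gaussian variables with unit variances is stochastically at most
the maximum in the case where all correlations equal $-1/(n-1)$. Thus $\Omega_a$ is
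smallest for that matrix. For it, \eqref{eq:neg} and \eqref{eq:lowlow} give
$\Omega_a\ge(a^2/12)(a/n)^{C/n}$.

\emph{Part (ii).} Take $a=\alpha$, so that $w=z_{1/n}$. By part (i) and
\eqref{eq:z}, $\Omega\ge c\alpha^2e^{-Cz^2/n}$. For $\rho=\rho_{ij}<0$ put
\[
\lambda_{ij}=\P(q_i\le3/n\mid X_j=z)
=\Pb\Big(\frac{z_{3/n}+|\rho|z}{\sigma_{ij}}\Big)\le\frac{3\alpha}n .
\]
If $z^2\le n$, the quantity to be bounded is at most $3\alpha^2\le C\Omega$.

Let $z^2>n$. Then $w-z\le(\log n)/z$ and $w-z_{3/n}\le(\log3)/z$. Suppose that
$|\rho|\le1/\log n$. The arguments of $\Pb$ in $\lambda_{ij}$ and in
\eqref{eq:lowlow} then differ by at most $C/z$, and both are at most $Cz$. So
$\lambda_{ij}\le C\,\P(i\tlow\mid j\tlow)$, and by \eqref{eq:neg} these pairs
contribute at most $C\Omega$. If instead $|\rho|>1/\log n$, then
\[
\lambda_{ij}\le\Pb(z_{3/n}+z/\log n)\le(3\alpha/n)e^{-z^2/\log n}.
\]
These pairs contribute at most $3\alpha^2e^{-z^2/\log n}\le C\Omega$ for $n$
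large.\qed

\section{Proof of Proposition~\ref{prop:near}}\label{app:near}

Write $d_{ij}=\P(j\tout\mid i\tin)$. Relabel so that $n^{-1}\sum_jd_{1j}\le d$. In
the two-sided setting, choose signs so that all $\rho_{1j}\ge0$. Write
$X_j=\rho_jX_1+r_j$, where the vector $r$ is independent of $X_1$. Put
$\sigma_j=\sigma_{1j}$ and $\zeta_j=\min(1,z\theta_{1j})$. By
Lemma~\ref{lem:pair}(i),
\begin{equation}\label{eq:zeta}
\frac1n\sum_j\zeta_j\le Cd .
\end{equation}

We use small constants $\eps\le1/10$, $\eta\le1/32$, $\tau_0\le1/8$ and $d_0$,
chosen in this order, and then take $n$ large. The constants $C$ do not depend on
them. Let $s=\lfloor\eta n\rfloor\ge\eta n/2$. Call $j$ \emph{close} if
$\zeta_j\le\eps$, and \emph{far} otherwise. Let $\cC$ be the set of close indices;
they have $\rho_j\ge1/2$. The fraction $\chi$ of far indices is at most $Cd/\eps$,
and hence at most $\eta$ for $d_0$ small.

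Call a close index \emph{wild} if $|r_j|\ge z/2$, and \emph{tame} otherwise. A
close $j$ is wild with probability at most
$e^{-z^4/(8\zeta_j^2)}\le Ce^{-z^2}\zeta_j^2$. By \eqref{eq:z} and \eqref{eq:zeta},
the wild fraction $\omega$ of $\cC$ satisfies
\begin{equation}\label{eq:wild}
\E\omega\le C\alpha\eps d .
\end{equation}

\emph{Step 1: two inequalities along a line.} Fix $r$ and let $X_1=x$ range over
$[0,\infty)$. Put
\[
U=\int_0^\infty\mathbf1_{A_s}\,\phi(x)\,dx,\qquad
u_j=\int_0^\infty\ind{j\tin}\,\phi(x)\,dx .
\]
Let $\bar u$ be the average of $u_j$ over $\cC$, and $G$ the average of
$|u_i-u_j|$ over $\cC^2$. Let $\psi n$ be the number of far indices that are out
for all $x\in[0,z_{1/2}]$. We claim that
\begin{align}
U&\le\bar u+\omega-G/2,\label{eq:I}\\
U&\le\bar u+\omega-\frac{\alpha\psi}{16\kappa\eta}\,
\mathbf1\Big\{\bar u\ge\frac{3\alpha}{4\kappa}\Big\}.\label{eq:II}
\end{align}
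Both are clear if $U=0$ or $\omega\ge1/2$, since $U\le1/2$, $G\le2\bar u$ and
$\psi\le\eta$. So assume $U>0$ and $\omega<1/2$.

Let $A_s$ hold at $x$, with $t=k/s$ and $\tau=1-t$. At most $\eta\tau n$ indices
have $q_j>t$. So a fraction at least $1-2\eta\tau-\omega>0$ of $\cC$ consists of
tame indices with $q_j\le t$. Such an index has $X_j\ge z_t$ at $x$. Since
$\rho_j\le1$, it has $X_j\ge z$ from the point $x'=x-(z_t-z)$ onwards, and
tameness forces $x'\ge z/2$. Thus $u_j\ge b$, where $b=\Pb(x')\le1/2$.

Since $H(v/2)\ge H(v)/4$ for $v\ge0$, we have
\[
\frac{\Pb(x)}b=\exp\Big(-\int_0^{z_t-z}H(x'+v)\,dv\Big)\le t^{1/4}\le1-\frac\tau4 .
\]
Taking averages over $\cC$,
\[
\bar u=b+\operatorname{avg}|u_j-b|-2\operatorname{avg}(b-u_j)_+
\ge b+G/2-2b(2\eta\tau+\omega).
\]
As $\eta\le1/32$, the last two displays give
\begin{equation}\label{eq:line}
\Pb(x)\le\bar u+\omega-G/2-b\tau/8 .
\end{equation}
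The supremum of $\Pb(x)$ over the points where $A_s$ holds is at least $U$. This
proves \eqref{eq:I}.

If $U\le\alpha/(2\kappa)$, then \eqref{eq:II} is immediate when the indicator is
$1$, and follows from \eqref{eq:I} when it is $0$. If $U>\alpha/(2\kappa)$, the
supremum may be restricted to $x<z_{1/2}$. For such $x$ we have
$b\ge\alpha/(2\kappa)$ and $\psi\le\eta\tau$, so \eqref{eq:line} gives
\eqref{eq:II}.

\emph{Step 2: the probability of $A_s$.} In the two-sided setting
$\P(A_s)=2\E U$ by symmetry. In the one-sided setting, $A_s\cap\{X_1<0\}$ forces
$\omega\ge1/2$. So in both,
\[
\P(A_s)\le\kappa\E U+2\E\omega,\qquad\kappa\E\bar u\le\alpha .
\]
For a tame index, the set of $x\ge0$ at which it is in is a half-line. In the
one-sided setting it is never in at $x<0$. Since exactly one of $i,j$ is in with
probability $2\alpha d_{ij}$, it follows that for $i,j\in\cC$,
\begin{equation}\label{eq:uij}
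2\alpha d_{ij}-\P(i\text{ or }j\text{ wild})\le\kappa\E|u_i-u_j|\le2\alpha d_{ij}.
\end{equation}
The average of $d_{ij}$ over $\cC^2$ is at least $d-2\chi$. Hence
$\kappa\E G/2\ge\alpha(d-2\chi)-\E\omega$. Also $u_1=\alpha/\kappa$, so the upper
bound in \eqref{eq:uij} and Markov's inequality give
$\P(\bar u<3\alpha/(4\kappa))\le16d$.

Each far index $j$ is counted in $\psi$ with probability at least
\[
\gamma=\Phi(-2/\eps)-\Phi(-2/\eps-1/2).
\]
Indeed, if $\rho_j<0$ it suffices that $r_j<z$. If $\rho_j\ge0$, then
$\eps/(2z)\le\sigma_j\le1$ and $z_{1/2}-z\le0.7/z$. It then suffices that
$r_j<-0.7/z$ in the one-sided setting, and that $-z<r_j<-0.7/z$ in the two-sided
setting, where this interval has length at least $1/2$. So for $d_0\le\gamma/32$,
\[
\E\big[\psi\ind{\bar u\ge3\alpha/(4\kappa)}\big]\ge\chi(\gamma-16d)\ge\chi\gamma/2 .
\]
Averaging \eqref{eq:I} and \eqref{eq:II} and using \eqref{eq:wild}, we obtain
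\begin{equation}\label{eq:step2}
\P(A_s)\le\alpha\Big(1-\frac d2+\chi-\frac{\gamma\chi}{64\eta}+C\eps d\Big).
\end{equation}

\emph{Step 3: the rest of $E$.} By \eqref{eq:zeta}, there is a set $\cC_*$ that
omits at most $\eta\tau_0n/8$ indices and on which $\zeta_j\le Cd/(\eta\tau_0)$.
For $d_0$ small, $\cC_*\subset\cC$.

If $A_s$ fails, taking $k=\lceil(1-\tau_0)s\rceil$ shows that at least
$\tau_0s-1\ge\eta\tau_0n/4$ indices have $q_j>1-\tau_0$. At least $\eta\tau_0n/8$
of them belong to $\cC_*$. If $V\ge1/2$, at least $n/4$ members of $\cC_*$ are in.
By Markov's inequality and Lemma~\ref{lem:pair}(iv), the event
\[
D=(A_s^c\cap\{q_1\le1-2\tau_0\})\cup\{V\ge1/2,\ q_1>1+\tau_0\}
\]
has probability at most $C'\alpha d^2$, where $C'$ depends only on $\eta$ and
$\tau_0$.

Let $s'=\lceil n/2\rceil$. By \eqref{eq:AV}, $E\subset B_{s'}\cup\{V\ge1/2\}$. Also
$E\setminus A_s\subset B_s$. Therefore $E\setminus(A_s\cup D)$ is contained in the
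union over $i$ of the events
\[
E_i=\{q_i\le1/s',\ q_1>1/2\}\cup\{q_i\le1/s,\ 1-2\tau_0<q_1\le1+\tau_0\}.
\]
For close $i$, Lemma~\ref{lem:pair}(iii) gives
$\P(E_i)\le(\alpha/s)\,\delta_{1,1/2}(1/s)\,\zeta_i$. By \eqref{eq:zeta}, these
terms add up to at most $C\alpha d\,\delta_{1,1/2}(1/s)/\eta$.

Let $i$ be far. By \eqref{eq:z}, the condition $1-2\tau_0<q_1\le1+\tau_0$ confines
$X_1$ to a set of length at most $C\tau_0/z$. On this set, the conditional density
of $X_1$ given $X_i=x>0$ is at most $2z/\eps$. For $\rho_i\ge0$ this follows from
$\sigma_i\ge\eps/(2z)$. For $\rho_i<0$ the conditional mean is negative and the set
lies in $[1/2,\infty)$, so the density there is at most $1$. Hence
\[
\P(E_i)\le\frac{2\alpha}n+\frac{C\alpha\tau_0}{\eta\eps n}\le\frac{3\alpha}n
\]
for $\tau_0$ small.

Adding these bounds to \eqref{eq:step2} yields
\[
\frac{\P(E)}\alpha\le1-\frac d2+\chi\Big(4-\frac\gamma{64\eta}\Big)
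+d\Big(C\eps+C'd+\frac C\eta\,\delta_{1,1/2}(1/s)\Big).
\]
Choose $\eps$ so that $C\eps\le1/8$, then $\eta\le\gamma/256$, then $\tau_0$ as
above, then $d_0$ so that in addition $C'd_0\le1/8$. For $n$ large, the term
containing $\delta_{1,1/2}$ is at most $d/8$. Then
$\P(E)\le\alpha(1-d/8)\le\alpha$.\qed

\end{document}
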